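\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Dsc}{\operatorname{Diff}_{\mathrm{sc}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Higher order scattering via Bessel's integral]{Higher order scattering on asymptotically Euclidean manifolds via Bessel's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

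\begin{document}

\begin{abstract}
We give a short proof of the theorem of Christiansen and Joshi that the scattering matrix of a short range perturbation of $\Delta^k$ on an asymptotically Euclidean manifold is a classical Fourier integral operator quantizing the time $\pi$ geodesic flow of the boundary. The Poisson operator is approximated by a single one-dimensional integral of the boundary half-wave group. Neither Legendrian distributions nor the scattering pseudodifferential calculus are used. The construction also gives an elementary proof of their inverse theorem on $\R^n$, $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of Christiansen and Joshi, \cite{CJ}, on the microlocal structure of the higher order scattering matrix. We put a pseudodifferential amplitude into Bessel's integral and so reduce the problem to a transport equation along the geodesics of the boundary. This equation is regular at both ends of the geodesic. One formula therefore carries the incoming data all the way to the outgoing data.

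Let $X$ be a compact $n$-dimensional manifold with boundary $Y$. It is asymptotically Euclidean if its interior $X^\circ$ carries a metric which, in a collar $[0,x_0)_x\times Y$, reads
\begin{equation}
g=\frac{dx^2}{x^4}+\frac{h(x)}{x^2}=dr^2+r^2h(1/r),\qquad r=1/x,
\end{equation}
where $h(x)$ is a family of metrics on $Y$, smooth up to $x=0$. We give $Y$ the metric $h_0=h(0)$, and extend $r=1/x$ to a smooth positive function on $X^\circ$. Let $\Dsc^l$ be the differential operators of order at most $l$ on $X^\circ$ which near $Y$ are polynomials in $D_r$ and $xD_y$ with coefficients smooth in $(x,y)$. Here $D=-i\p$. A \emph{short range perturbation} of $\Delta^k$ is a symmetric operator $V\in x^2\Dsc^{2k-1}$. We write $\cS$ for the Schwartz functions, those in $C^\infty(X)$ which vanish to infinite order at $Y$.

The definition of the scattering matrix rests on the following result, due to Melrose, \cite{M}, for the Laplacian and to \cite{CJ} in general. We include a proof.

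\begin{thm}\label{t:exist}
Suppose $V$ is a short range perturbation of $\Delta^k$ and $\lambda\neq0$ is real. For each $f\in C^\infty(Y)$ the equation $(\Delta^k+V-\lambda^{2k})u=0$ has a solution
\[
u=x^{\frac{n-1}{2}}\big(e^{i\lambda/x}f_++e^{-i\lambda/x}f_-\big),\qquad f_\pm\in C^\infty(X),\quad f_-|_Y=f.
\]
Any two such solutions differ by an element of $\cS$.
\end{thm}

The scattering matrix is the map $S(\lambda):f\mapsto f_+|_Y$. Put $A=(\Delta_Y+1)^{1/2}$. Our main object is Theorem 1.2 of \cite{CJ}, which we prove in the following form.

\begin{thm}\label{t:main}
Under the same hypotheses, $S(\lambda)$ is a classical Fourier integral operator of order zero associated to the geodesic flow of $Y$ at time $\pi$. More precisely, for $\lambda>0$ there is a classical pseudodifferential operator $C(\lambda)$ of order zero with
\[
S(\lambda)=C(\lambda)e^{-i\pi A},\qquad S(-\lambda)=S(\lambda)^*=e^{i\pi A}C(\lambda)^*.
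\]
\end{thm}

Thus the sign of $\lambda$ fixes the direction in which geodesics are traversed. The energy $\lambda^{2k}$ may be an embedded eigenvalue. The other two results in the introduction of \cite{CJ} follow from the construction.

\begin{cor}\label{c:comp}
For $j=1,2$ let $V_j\in x^l\Dsc$, $l\geq 2$, be a short range perturbation of $\Delta^{k_j}$, with scattering matrix $S_j(\lambda)$. Then the Fourier integral operator $S_1(\lambda)-S_2(\lambda)$ has order $1-l$.
\end{cor}

On $\R^n$ a perturbation is called \emph{aradial} if, modulo Schwartz coefficients, it involves only differentiations tangent to the spheres $|z|=r$.

\begin{thm}\label{t:inv}
Let $n\geq3$. Suppose two short range perturbations $V_1,V_2$ of $\Delta^k$ on $\R^n$ differ by an aradial operator of order $l$. If $S_1(\lambda)-S_2(\lambda)$ is smoothing for $l+1$ distinct $\lambda>0$, then $V_1-V_2$ has Schwartz coefficients.
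\end{thm}

The restriction on $n$ is not stated in \cite{CJ}, but it is needed. On $\R^2$ there are smooth real rational potentials, decaying like $|z|^{-2}$, which are transparent at one energy; see \cite{G} and \cite[Section 1]{WY}.

For the Laplacian, Theorem \ref{t:main} is due to Melrose and Zworski, \cite{MZ}. They developed for it a calculus of distributions associated to intersecting Legendrians with conic points, and the proof in \cite{CJ} applies that calculus together with the microlocal estimates of \cite{M}. Two other proofs are known to us for $k=1$. Vasy, \cite{V}, simplified \cite{MZ} by using a pairing formula to stay away from the conic points, while keeping the scattering calculus. Ito and Nakamura, \cite{IN}, who allow more general coefficients, combine time-dependent scattering theory, an Egorov theorem uniform in time and a Beals type characterization of Fourier integral operators.

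The proof below needs none of this. It uses local elliptic regularity, oscillatory integrals in one variable, and the ordinary pseudodifferential calculus on the closed manifold $Y$, including two standard facts about $A$.
\begin{enumerate}
\item $A$ is a classical pseudodifferential operator of order one with principal symbol $|\eta|=|\eta|_{h_0}$, \cite{Se}.
\item $e^{-itA}$ is a classical Fourier integral operator of order zero associated to the graph of the geodesic flow $\exp(tH_{|\eta|})$, \cite{H}, \cite[Section 1]{DG}. Hence so is $Ce^{-itA}$, but of order $m$, if $C$ is a classical pseudodifferential operator of order $m$.
\end{enumerate}
The second is used only to interpret the final formula.

Our starting point is the exact cone, where the solutions are $r^{1-n/2}J_\nu(\lambda r)f$ with $\nu=(\Delta_Y+(n-2)^2/4)^{1/2}$; see Cheeger and Taylor, \cite{CT}. For the Laplacian with $h(x)-h_0=O(x^\infty)$ this leads to $S(\lambda)=-ie^{-i\pi\nu}$ modulo smoothing, for $\lambda>0$. That formula is due to Christiansen, \cite{C}, and Parnovski, \cite{P}, and a version for differential forms is in \cite{CW}. Our ansatz is modelled on the oscillatory term of the Bessel--Schl\"afli integral for $J_\nu$, \cite[\S6.2]{W}. What we have not found elsewhere is the observation, Lemma \ref{l:action}, that under this integral multiplication by $x$ becomes an operator of order $-1$ on $Y$. It lets the formula for the cone absorb a general $h(x)$, the power $k$ and the perturbation $V$.

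In Section \ref{s:basic} the formal series, the boundary pairing, the factorization of $\Delta^k-\lambda^{2k}$ and the treatment of eigenfunctions follow \cite{M} and \cite{CJ}. The microlocal estimates are replaced by one multiplier identity, of a type familiar from \cite{ML}, \cite{IS} and \cite{DR}, and by the compactness argument of Eidus, \cite{E}. Theorem \ref{t:main} is proved in Section \ref{s:poisson}. Section \ref{s:inv} is an application. It reduces Theorem \ref{t:inv} to integral geometry as in \cite{JS} and \cite{CJ}. In place of the theorem of Bailey and Eastwood used in \cite{CJ}, it then uses John's operator, \cite{J} (compare the Saint Venant operator in \cite{Sh}), and planes which miss the origin, as in \cite{WY}.

\section{Basic scattering theory}\label{s:basic}

In this section we solve the outgoing problem and deduce Theorem \ref{t:exist}. We fix a real $\lambda\neq0$ and put $P_\sigma=\Delta^k+V-\sigma^{2k}$ and $P=P_\lambda$.

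We first remove the factor $x^{(n-1)/2}$. Fix a large $r_0$ and call $\{r\geq r_0\}$ the end. There $dg=\kappa^2\,dr\,dh_0$, where $x^{(n-1)/2}\kappa$ is smooth in $(x,y)$ and equals $1$ at $x=0$. Extend $\kappa$ to a smooth positive function on $X^\circ$, replace $u$ by $\kappa u$ and $dg$ by $\kappa^{-2}dg$, and conjugate all operators by $\kappa$ without changing their names. This preserves $\Dsc^l$ and symmetry. On the end the measure is now $dr\,dh_0$, and
\begin{equation}\label{e:lap}
\Delta=D_r^2+x^2\big(L(x)+c\big),\qquad L(0)=A^2.
\end{equation}
Here $c=(n-1)(n-3)/4-1$, and $L+c=\kappa\Delta_{h(x)}\kappa^{-1}+r^2\kappa^{-1}(\p_r^2\kappa)$ is a family of symmetric second order differential operators on $Y$, smooth up to $x=0$. Consequently
\begin{equation}\label{e:ode}
P=p(D_r)+x^2U,\qquad p(\tau)=\tau^{2k}-\lambda^{2k},
\end{equation}
where $U$ is a polynomial in $D_r,D_y$ with coefficients smooth in $(x,y)$.

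Choose finitely many vector fields $Z_j$ spanning $TX^\circ$, each of which on the end is either $\p_r$ or a (possibly zero) vector field on $Y$. Write $Z^\alpha$ for their products, $\|\cdot\|$ for the $L^2$ norm, and $\|u\|_m=\sum_{|\alpha|\leq m}\|Z^\alpha u\|$. The notation $u=\cO(r^s)$ means that $|Z^\alpha u|\leq C_\alpha r^s$ for \emph{every} $\alpha$. We let $\chi(r)$ be a cutoff equal to $0$ for $r\leq R$ and to $1$ for $r\geq 2R$, where $R>r_0$. Finally, put $\cN=\{u\in\cS:Pu=0\}$. Integration by parts shows that
\begin{equation}\label{e:orth}
Pu\perp\cN\quad\text{whenever }u=\cO(1).
\end{equation}

The main result of the section is

\begin{prop}\label{p:out}
If $F=\cO(r^{-2})$ and $F\perp\cN$, then $Pu=F$ has a solution $u=e^{i\lambda r}a+\cO(r^{-1})$ with $a\in C^\infty(Y)$. For each $j$ there are $m$ and $C$, independent of $F$, such that $\|a\|_{C^j}\leq C\|rF\|_m$.
\end{prop}

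We need two lemmas on asymptotics and one estimate.

\begin{lemma}\label{l:ode}
If $s\leq0$, $u=\cO(r^s)$ and $Pu=\cO(r^{s-2})$, then there are unique $a_\pm\in C^\infty(Y)$ with
\[
u=e^{i\lambda r}a_++e^{-i\lambda r}a_-+\cO(r^{s-1}).
\]
They vanish if $s<0$.
\end{lemma}

\begin{proof}
The roots $\zeta$ of $p$ are simple, and only $\pm\lambda$ are real. As fundamental solution of $D_r-\zeta$ take $ie^{i\zeta r}1_{r>0}$ if $\Im\zeta>0$, and $-ie^{i\zeta r}1_{r<0}$ otherwise. Partial fractions then give a bounded fundamental solution $E$ of $p(D_r)$ which decays exponentially as $r\to+\infty$. By \eqref{e:ode}, $F=p(D_r)(\chi u)$ is $\cO(r^{s-2})$, so $E*F=\cO(r^{s-1})$ on the end. The difference $\chi u-E*F$ is bounded on $\R\times Y$ and annihilated by $p(D_r)$. It therefore equals $e^{i\lambda r}a_++e^{-i\lambda r}a_-$. Such a function tends to zero as $r\to\infty$ only if $a_\pm=0$.
\end{proof}

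\begin{lemma}\label{l:exp}
If $u=\cO(1)$ and $Pu=0$, then $u=e^{i\lambda r}f_++e^{-i\lambda r}f_-$ with $f_\pm\in C^\infty(X)$. The functions $a_\pm=f_\pm|_Y$ have the same $L^2$ norm, and if they vanish then $u\in\cN$.
\end{lemma}

\begin{proof}
Take $a_\pm$ from Lemma \ref{l:ode}. By \eqref{e:ode}, for $a\in C^\infty(Y)$ we have on the end
\[
e^{\mp i\lambda r}P(e^{\pm i\lambda r}x^ja)=\pm2ik\lambda^{2k-1}j\,x^{j+1}a\quad\text{modulo }x^{j+2}C^\infty(X).
\]
The coefficient vanishes only for $j=0$. Solving term by term and using Borel's lemma, we find $f_\pm\in C^\infty(X)$ with boundary values $a_\pm$ and $P(e^{\pm i\lambda r}f_\pm)\in\cS$. We take $f_\pm=0$ if $a_\pm=0$. The remainder $u-e^{i\lambda r}f_+-e^{-i\lambda r}f_-$ is $\cO(r^{-1})$, and Lemma \ref{l:ode} improves this successively to $\cO(r^{-N})$ for every $N$. So the remainder is Schwartz and can be absorbed in the first term.

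To compare the norms, put $\phi_R=\phi(r/R)$, where $\phi=1$ on $(-\infty,1]$ and $\phi=0$ on $[2,\infty)$. By symmetry of $P$ and \eqref{e:ode},
\[
0=\la[P,\phi_R]u,u\ra=-i\la\phi_R'\,p'(D_r)u,u\ra+O(R^{-1}).
\]
Now $\int\phi_R'\,dr=-1$, while $\int\phi_R'e^{\pm2i\lambda r}dr\to0$ as $R\to\infty$. The right side therefore tends to $ip'(\lambda)(\|a_+\|^2-\|a_-\|^2)$.
\end{proof}

\begin{lemma}\label{l:est}
Let $\sigma=\lambda+i\eps$ with $\eps\geq0$ small. For each $\alpha$ there are $m$ and $C$, independent of $\eps$, such that for $u\in\cS$
\[
\sup|Z^\alpha u|+\|(D_r-\sigma)u\|_{L^2(r>r_0)}\leq C\big(\|rP_\sigma u\|_m+\|xu\|\big).
\]
\end{lemma}

\begin{proof}
Put $M_m=\|rP_\sigma u\|_m+\|xu\|_m$. We first reduce to the Laplacian. Let $H^l$ be the Sobolev spaces defined by $\Dsc^l$. If $G-\Delta^l\in\Dsc^{2l-1}$, the interior elliptic estimates for $G$ are uniform over $g$-balls of a fixed small radius. Summing them gives
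\begin{equation}\label{e:ell}
\|v\|_{H^{2l}}\leq C(\|Gv\|+\|v\|)\qquad\text{whenever }v,Gv\in L^2.
\end{equation}
Commutation with $Z_j$ or with $r$ preserves each $\Dsc^l$. Applying \eqref{e:ell} with $G=xP_\sigma r$ to $Z^\alpha(xu)$, and inducting on $|\alpha|$, we get
\begin{equation}\label{e:W}
\|xWu\|_m\leq C_WM_m,\qquad W\in\Dsc^{2k}.
\end{equation}
Next write
\begin{equation}\label{e:Q}
P_\sigma=Q_\sigma(\Delta-\sigma^2)+V,\qquad Q_\sigma=\sum_{j=0}^{k-1}\sigma^{2j}\Delta^{k-1-j}.
\end{equation}
As a polynomial in $\Delta$, $Q_\sigma$ has the roots $\sigma^2e^{2\pi ij/k}$, $0<j<k$, which stay away from $[0,\infty)$. The spectral theorem and \eqref{e:ell} give $\|v\|_{H^{2k-2}}\leq C\|Q_\sigma v\|$ for $v\in\cS$. Applying this inductively, first to $Z^\alpha v$ and then to $Z^\alpha(rv)$, gives $\|rv\|_m\leq C\|rQ_\sigma v\|_m$. Since $r^2V\in\Dsc^{2k-1}$, \eqref{e:W} now yields
\begin{equation}\label{e:red}
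\|r(\Delta-\sigma^2)u\|_m\leq C\|r(P_\sigma-V)u\|_m\leq CM_m.
\end{equation}

We now gain a derivative. Let $v\in\cS$ be supported in $r\geq R$, and put $w=(D_r-\sigma)v$ and $F=(D_r^2+x^2L-\sigma^2)v$. Then $\p_rv=i(w+\sigma v)$ and $\p_rw=i(F-\sigma w-x^2Lv)$. With inner products and norms taken in $L^2(Y)$, it follows that
\begin{multline*}
\frac{d}{dr}\big(r\|w\|^2-x\la Lv,v\ra\big)=\|w\|^2+x^2\la(L+x\p_xL)v,v\ra\\
+2\eps\big(r\|w\|^2+x\la Lv,v\ra\big)-2r\Im\la F,w\ra.
\end{multline*}
For small $x$, both $L$ and $L+x\p_xL$ are at least $A^2/2$. Integrating in $r$, we obtain
\begin{equation}\label{e:mor}
\|(D_r-\sigma)v\|+\|xAv\|\leq C\|rF\|,
\end{equation}
with $C$ independent of large $R$. Take $v=A^m\chi u$. Then
\[
rF=A^mr(\Delta-\sigma^2-cx^2)(\chi u)+x[L,A^m]\chi u.
\]
The first term has norm at most $C_RM_m$, by \eqref{e:W} and \eqref{e:red}. Since $L(0)=A^2$, the commutator $[L,A^m]$ is $x$ times a bounded family of operators of order $m+1$. So the second term has norm at most $CR^{-1}\|xAv\|$, and for $R$ large it is absorbed by the left side of \eqref{e:mor}. Hence
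\begin{equation}\label{e:gain}
\|(D_r-\sigma)A^m\chi u\|+\|xA^{m+1}\chi u\|\leq CM_m.
\end{equation}
This bounds the purely tangential derivatives of $x\chi u$ of order $m+1$. Those containing a $\p_r$, and all those of $x(1-\chi)u$, are bounded by \eqref{e:W}. Thus $\|xu\|_{m+1}\leq CM_m$, and by induction
\[
M_m\leq C\big(\|rP_\sigma u\|_m+\|xu\|\big).
\]

Finally, let $F_1=(D_r^2-\sigma^2)(\chi u)$. Then $\|rF_1\|_m\leq CM_{m+2}$ by \eqref{e:lap} and \eqref{e:red}, and $\chi u=\frac{i}{2\sigma}e^{i\sigma|r|}*F_1$. Therefore
\[
\sup_r\|Z^\alpha(\chi u)\|_{L^2(Y)}\leq C\int\|Z^\alpha F_1\|_{L^2(Y)}\,dr\leq C\|rF_1\|_{|\alpha|}.
\]
Sobolev embedding, on $Y$ and on the compact part of $X^\circ$, now bounds $\sup|Z^\alpha u|$. The bound on $(D_r-\sigma)u$ follows from this and \eqref{e:gain} with $m=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:out}]
Suppose that $\sigma_j=\lambda+i\eps_j\to\lambda$ with $\eps_j\geq0$, that $u_j\in\cS$ with $\|xu_j\|$ bounded, and that $\|r(P_{\sigma_j}u_j-F)\|_m\to0$ for all $m$, where $F=\cO(r^{-2})$. By Lemma \ref{l:est}, a subsequence converges boundedly, and locally in $C^\infty$, to some $u=\cO(1)$ with $Pu=F$ and $(D_r-\lambda)u\in L^2(r>r_0)$. The last condition forces $a_-=0$ in Lemma \ref{l:ode}. If $F=0$, then $u\in\cN$ by Lemma \ref{l:exp}. Also $\|x(u_j-u)\|\to0$ along the subsequence, by dominated convergence. We use this observation three times.

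First, taking $\eps_j=0$ and $u_j\in\cN$, we see that the unit ball of $\cN$ in the norm $\|xu\|$ is compact. So $\cN$ is finite dimensional.

Second, there are $m$ and $C$ such that, for small $\eps>0$,
\begin{equation}\label{e:noerr}
\|xu\|\leq C\|rP_{\lambda+i\eps}u\|_m\qquad\text{if }u\in\cS,\ u\perp\cN.
\end{equation}
Otherwise there would be $\eps_j\to0$ and $u_j\perp\cN$ in $\cS$ with $\|xu_j\|=1$ and $\|rP_{\sigma_j}u_j\|_j\leq1/j$. Their limit would be a nonzero element of $\cN$ orthogonal to $\cN$.

Third, let $F$ be as in the proposition. Cutting it off and projecting away $\cN$, we find $F_j\in\cS$ with $F_j\perp\cN$ and $\|r(F_j-F)\|_m\to0$ for all $m$. Let $\eps_j\downarrow0$, so that $\sigma_j^{2k}\notin\R$ for large $j$. By \eqref{e:ell}, $\Delta^k+V$ is self-adjoint on $H^{2k}$, and so $u_j=P_{\sigma_j}^{-1}F_j$ exists and is orthogonal to $\cN$. It is also Schwartz. Indeed, conjugation by $(1+\delta r)^N$ changes $P_{\sigma_j}:H^{2k}\to L^2$ by $O(\delta)$ and so preserves invertibility for small $\delta>0$. Hence $r^Nu_j\in L^2$ for all $N$, and local elliptic estimates give the same for its derivatives. By \eqref{e:noerr} the observation applies. It gives a solution $u$ of the required form, and $\sup|Z^\alpha u|\leq C\|rF\|_m$ by Lemma \ref{l:est} and \eqref{e:noerr}. This bounds the derivatives of $a=\lim e^{-i\lambda r}u$.
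\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Let $u_0=\chi e^{-i\lambda r}f$. By \eqref{e:ode} and \eqref{e:orth}, Proposition \ref{p:out} applies to $F=Pu_0$. Subtract the resulting solution from $u_0$ and apply Lemma \ref{l:exp}. The same lemma gives uniqueness.
\end{proof}

Lemma \ref{l:exp} also shows that $S(\lambda)$ is an $L^2$ isometry. Changing the sign of $\lambda$ interchanges $f_+$ and $f_-$, so $S(\lambda)$ is unitary and
\begin{equation}\label{e:unit}
S(-\lambda)=S(\lambda)^{-1}=S(\lambda)^*.
\end{equation}

\section{The Poisson operator}\label{s:poisson}

In this section we construct an approximation to the Poisson operator $f\mapsto u$, and prove Theorem \ref{t:main} and Corollary \ref{c:comp}. By \eqref{e:unit} we may take $\lambda>0$. We keep the normalization \eqref{e:lap}.

For an integer $m$, let $\cB^m$ be the smooth families $B(t)$, $t\in[-\pi,2\pi]$, of classical pseudodifferential operators of order $m$ on $Y$. Fix $\psi\in C_c^\infty((-\pi,2\pi))$ equal to $1$ near $[0,\pi]$. Our ansatz is $r^{1/2}T(B)$, where
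\begin{equation}\label{e:T}
T(B)=\int\psi(t)\,e^{-i\lambda r\cos t}\,B(t)\,e^{-itA}\,dt,\qquad r\geq r_0.
\end{equation}
The critical points $t=0$ and $t=\pi$ of $\cos t$ will produce the incoming and the outgoing wave.

Call an $r$-dependent operator on $Y$ \emph{residual} if its kernel is smooth and decreases rapidly in $r$ with all its derivatives. We write $\equiv$ for equality modulo residual terms. We may integrate by parts in \eqref{e:T} without regard to the cutoff, because of

\begin{lemma}\label{l:cut}
If $\psi$ is replaced by $\psi'$ or $\psi''$, then \eqref{e:T} is residual.
\end{lemma}

\begin{proof}
Put $\Phi=\lambda r\cos t+tA$. On the support of $\psi'$ we have $\sin t<0$, and so $\Phi'=A-\lambda r\sin t\geq\delta(A+r)$ for some $\delta>0$. The higher $t$-derivatives of $\Phi$ are scalars of size $O(r)$. Integrate by parts $N$ times, using $e^{-i\Phi}=i(\Phi')^{-1}\p_te^{-i\Phi}$. The integrand becomes a sum of derivatives of $B$, each multiplied on the right by a function of $A$ of size $O((A+r)^{-N})$. So the integral is $O(r^{-s})$ as a map $H^{-s}(Y)\to H^s(Y)$, for every $s$. Differentiating in $r$ only multiplies $B$ by $-i\lambda\cos t$.
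\end{proof}

\begin{defn}
Let $I^m$ consist of the finite sums $\sum a_j(x,y)T(B_j)$ plus a residual term, where $B_j\in\cB^m$ and the functions $a_j$ are smooth up to $x=0$. Put $I^{-\infty}=\bigcap_mI^m$. We say that $K\in I^m$ \emph{has symbol} $b(t,y,\eta)$ if $K-T(B)\in I^{m-1}$ for some $B\in\cB^m$ with principal symbol $b$.
\end{defn}

An element of $I^m$ with symbol $0$ lies in $I^{m-1}$. We shall not need the symbol to be unique. The \emph{boundary symbol} $w(y,\tau,\mu)$ of $W\in\Dsc$ is obtained by setting $x=0$ in its coefficients and replacing $(D_r,xD_y)$ by $(\tau,\mu)$. It is multiplicative, and unchanged under conjugation by $\kappa$ or by powers of $r$.

\begin{lemma}\label{l:action}
Every $K\in I^m$ has a symbol $b$. If $W\in\Dsc$ has boundary symbol $w$ and $l\geq0$ is an integer, then $x^lWK\in I^{m-l}$, with symbol
\[
\Big(\frac{\lambda\sin t}{|\eta|}\Big)^l\,w\Big(y,-\lambda\cos t,\lambda\sin t\frac{\eta}{|\eta|}\Big)\,b.
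\]
\end{lemma}

\begin{proof}
Let $B\in\cB^m$. Multiply the identity
\[
i\p_t\big(BA^{-1}e^{-i\Phi}\big)=\big(B-\lambda r\sin t\,BA^{-1}+iB'A^{-1}\big)e^{-i\Phi}
\]
by $x\psi$ and integrate. By Lemma \ref{l:cut},
\begin{equation}\label{e:x}
xT(B)\equiv T(\lambda\sin t\,BA^{-1})-ixT(B'A^{-1}).
\end{equation}
Both terms on the right lie in $I^{m-1}$, as $x$ is an admissible coefficient. Thus $xI^m\subset I^{m-1}$ for every $m$. The last term of \eqref{e:x} is then in $I^{m-2}$, so $x$ multiplies symbols by $\lambda\sin t/|\eta|$.

Writing $a(x,y)=a(0,y)+x\tilde a(x,y)$, we see that $aT(B)$ has symbol $a(0,y)b$. In particular every element of $I^m$ has a symbol. Finally, if $\Omega$ is a vector field on $Y$, then
\[
D_rT(B)=T(-\lambda\cos t\,B),\qquad x\Omega T(B)=xT(\Omega B).
\]
With the Leibniz rule and \eqref{e:x}, this shows that $D_r$ and $x\Omega$ preserve every $I^m$ and act on symbols as stated. Together with the functions $a$, they generate $\Dsc$.
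\end{proof}

Put $\cP=r^{3/2}Pr^{1/2}$. Let $\ell(y,\eta)=\p_x|\eta|^2_{h(x)}\big|_{x=0}$, and define the transport operator
\[
\Theta=\p_t+H_{|\eta|}+\frac{i\lambda\,\ell\sin t}{2|\eta|^2}.
\]

\begin{lemma}\label{l:transport}
If $B\in\cB^m$ has principal symbol $b$, then $\cP T(B)\in I^{m+1}$, with symbol $-2ik\lambda^{2k-2}|\eta|\,\Theta b$.
\end{lemma}

\begin{proof}
Consider first $k=1$ and $V=0$. By \eqref{e:lap}, the operator is then
\[
\cP_0=r^{3/2}(\Delta-\lambda^2)r^{1/2}=(rD_r)^2-\lambda^2r^2+L(x)+c+\tfrac14.
\]
The function $e^{-i\lambda r\cos t}$ is a plane wave on $\R^2$ in polar coordinates, so
\[
\big((rD_r)^2-\lambda^2r^2\big)e^{-i\lambda r\cos t}=\p_t^2e^{-i\lambda r\cos t}.
\]
By Taylor's formula, $L(x)+c+\frac14=A^2+xL_1+W$, where $L_1=\p_xL(0)$ has principal symbol $\ell$ and $W\in\Dsc^2$. Integrating by parts twice in $t$, we get
\[
\cP_0T(B)\equiv T\big(B''-2iB'A+[A^2,B]\big)+xT(L_1B)+WT(B).
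\]
The commutator has order $m+1$ and principal symbol $-2i|\eta|H_{|\eta|}b$. By Lemma \ref{l:action}, the right side is in $I^{m+1}$ and has symbol $-2i|\eta|\Theta b$.

In general, \eqref{e:Q} gives
\begin{equation}\label{e:fact}
\cP=\big(r^{3/2}Q_\lambda r^{-3/2}\big)\cP_0+r^{3/2}Vr^{1/2}.
\end{equation}
The last term is in $\Dsc$, since $V$ is short range, so it maps $T(B)$ into $I^m$. The operator in parentheses is also in $\Dsc$. Its boundary symbol is $\sum_j\lambda^{2j}(\tau^2+|\mu|^2)^{k-1-j}$, and Lemma \ref{l:action} evaluates this where $\tau^2+|\mu|^2=\lambda^2$. So it multiplies symbols by $k\lambda^{2k-2}$.
\end{proof}

\begin{prop}\label{p:constr}
Let $B_0\in\cB^0$ with $B_0(0)=\Id$. Suppose that $\cP T(B_0)\in I^{m+1}$, with symbol $e$, where $m\leq0$. Then there is $B\in B_0+\cB^m$ such that
\begin{equation}\label{e:good}
B(0)=\Id,\qquad \cP T(B)\in I^{-\infty}.
\end{equation}
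The principal symbol $b$ of $B-B_0$ is the solution of
\begin{equation}\label{e:tr}
2ik\lambda^{2k-2}|\eta|\,\Theta b=e,\qquad b|_{t=0}=0.
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{e:tr} is a linear ordinary differential equation along the geodesic flow, with coefficients smooth for all $t$. It has a smooth solution, homogeneous of degree $m$ in $\eta$. Choose $B_1\in\cB^m$ with this principal symbol and with $B_1(0)=0$. Then $\cP T(B_0+B_1)\in I^m$ by Lemma \ref{l:transport}. Repeating the step gives $B_j\in\cB^{m+1-j}$, vanishing at $t=0$, with $\cP T(B_0+\dots+B_j)\in I^{m+1-j}$. Let $B$ be an asymptotic sum of the $B_j$, corrected by a smoothing operator so that $B(0)=\Id$. Lemma \ref{l:transport}, applied to the tails of the sum, gives \eqref{e:good}.
\end{proof}

\begin{prop}\label{p:S}
If $B\in\cB^0$ satisfies \eqref{e:good}, then $S(\lambda)+iB(\pi)e^{-i\pi A}$ is smoothing.
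\end{prop}

\begin{proof}
For $f\in C^\infty(Y)$ put
\[
u=e^{-i\pi/4}(\lambda/2\pi)^{1/2}\,\chi\,r^{1/2}\,T(B)f.
\]
The amplitude $B(t)e^{-itA}f$ is a smooth function of $(t,y)$. Stationary phase at $t=0$ and $t=\pi$, applied to $u$ and to its derivatives, gives
\begin{equation}\label{e:sp}
u=e^{-i\lambda r}f-ie^{i\lambda r}B(\pi)e^{-i\pi A}f+\cO(r^{-1}).
\end{equation}
The commutator $[P,\chi]$ lies in $x^l\Dsc$ for every $l$. So by \eqref{e:good} and Lemma \ref{l:action}, $Pu$ is supported in the end and equals $r^{-3/2}Kf$ with $K\in I^{-\infty}$.

By van der Corput's lemma, $\int_0^te^{-i\lambda r\cos s}ds=O(r^{-1/2})$ uniformly for $t\in[-\pi,2\pi]$. One integration by parts in \eqref{e:T} therefore shows that, for $\tilde B\in\cB^m$,
\[
\|T(\tilde B)f\|_{H^s(Y)}\leq Cr^{-1/2}\|f\|_{H^{s+m+1}(Y)}.
\]
Each $Z^\alpha K$ is again in $I^{-\infty}$. It follows that, for all $\alpha$ and $N$,
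\[
|Z^\alpha Pu|\leq C_{\alpha,N}\,r^{-2}\|f\|_{H^{-N}(Y)}.
\]
By \eqref{e:orth} and Proposition \ref{p:out}, there is $v=e^{i\lambda r}a+\cO(r^{-1})$ with $Pv=Pu$ and $\|a\|_{C^j}\leq C_{j,N}\|f\|_{H^{-N}(Y)}$ for all $j$ and $N$. By Lemma \ref{l:exp} and \eqref{e:sp}, $u-v$ is a solution as in Theorem \ref{t:exist}, and
\[
S(\lambda)f+iB(\pi)e^{-i\pi A}f=-a.
\]
The operator on the left is thus bounded from $H^{-N}(Y)$ to $C^j(Y)$ for all $j$ and $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:transport}, Proposition \ref{p:constr} applies with $B_0=\Id$ and $m=0$. By Proposition \ref{p:S}, the operator $C(\lambda)=S(\lambda)e^{i\pi A}$ differs from $-iB(\pi)$ by a smoothing operator. It is therefore a classical pseudodifferential operator of order zero. The formula for $S(-\lambda)$ is \eqref{e:unit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:comp}]
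Let $B_0$ satisfy \eqref{e:good} for $\cP_0$. If $V\in x^l\Dsc$, then $\cP T(B_0)\in I^{2-l}$ by \eqref{e:fact} and Lemma \ref{l:action}, whatever the value of $k$. The two propositions, with $m=1-l$, show that each $S_j(\lambda)e^{i\pi A}$ differs from $-iB_0(\pi)$ by a classical pseudodifferential operator of order $1-l$. For $\lambda<0$, take adjoints.
\end{proof}

\section{The inverse problem on Euclidean space}\label{s:inv}

We now apply the construction to Theorem \ref{t:inv}. Let $a(z,\xi)$ be smooth for $z\neq0$, polynomial in $\xi$, and homogeneous of degree $-d\leq-2$ in $z$. For linearly independent $z,\xi\in\R^n$ put
\[
Ja(z,\xi)=\int_{\R}a(z+s\xi,\xi)\,ds.
\]

\begin{lemma}\label{l:xray}
Let $n\geq3$. If $a$ is homogeneous of degree $j$ in $\xi$, $z\cdot\p_\xi a=0$ and $Ja=0$, then $a=0$.
\end{lemma}

\begin{proof}
After a rotation, it is enough to show that $a$ vanishes when $z$ and $\xi$ lie in the plane of the first two coordinates. Put $\delta=\p_{z_1}\p_{\xi_2}-\p_{z_2}\p_{\xi_1}$. Differentiating under the integral, we find $\delta J=J\delta$, since the terms containing $s$ cancel. Hence $F=\delta^ja$, which depends on $z$ alone, has zero integral over every line missing the origin.

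The same holds for the first derivatives of $F$. They are $O(|z|^{-3})$ at infinity, and so integrable on each affine $2$-plane missing the origin. By Fubini's theorem their Fourier transforms on such a plane vanish. As $n\geq3$, these planes cover $\R^n\setminus\{0\}$. Thus $F$ is constant, and being homogeneous of negative degree it is zero.

Now restrict $z$ and $\xi$ to the coordinate plane. The condition $z\cdot\p_\xi a=0$ says that $a=\beta(z)\rho^j$, where $\rho=z_1\xi_2-z_2\xi_1$ and $\beta$ is homogeneous of degree $-d-j$. By Euler's identity,
\[
\delta(\beta\rho^q)=q\big(\p_{z_1}(z_1\beta\rho^{q-1})+\p_{z_2}(z_2\beta\rho^{q-1})\big)=q(q+1-d-j)\,\beta\rho^{q-1}.
\]
The constant is nonzero for $1\leq q\leq j$, because $d\geq2$. So on this plane $F$ is a nonzero multiple of $\beta$, and $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inv}]
Write $V_1-V_2=\sum_{|\alpha|\leq l}a_\alpha(z)D_z^\alpha$. The $a_\alpha$ are classical symbols of order $-2$. Suppose they are not all Schwartz, and let $a(z,\xi)$ be the first nonzero term in the expansion of $\sum a_\alpha(z)\xi^\alpha$ as $|z|\to\infty$. It is homogeneous of some degree $-d\leq-2$ in $z$. The operator $r^d(V_1-V_2)\in\Dsc$ has boundary symbol $a(y,\tau y+\mu)$. By aradiality this does not depend on $\tau$, that is, $z\cdot\p_\xi a=0$.

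Fix one of the given $\lambda$, and let $B_0$ be the amplitude constructed for $V_2$ in the proof of Theorem \ref{t:main}. Its principal symbol is $1$, since $\ell=0$ on $\R^n$. If $\cP$ is the operator formed with $V_1$, then by Lemma \ref{l:action}, $\cP T(B_0)\in I^{2-d}$ has a symbol which for $|\eta|=1$ is
\[
e=(\lambda\sin t)^{d-2}\,a\big(y,\lambda(\eta\sin t-y\cos t)\big).
\]
Let $B$ be given by Proposition \ref{p:constr}. As $S_1(\lambda)-S_2(\lambda)$ is smoothing, so is $B(\pi)-B_0(\pi)$, by Proposition \ref{p:S}. The solution of \eqref{e:tr} therefore vanishes at $t=\pi$. This says that $\int_0^\pi e(t,\gamma(t),\gamma'(t))\,dt=0$ for each unit speed great circle $\gamma$.

Take $\gamma(t)=z\sin t-\omega\cos t$, with $z,\omega$ orthonormal. Then $\gamma'\sin t-\gamma\cos t=\omega$, and the substitution $s=-\cot t$ gives
\[
0=\int_0^\pi(\sin t)^{d-2}a(\gamma(t),\lambda\omega)\,dt=\int_\R a(z+s\omega,\lambda\omega)\,ds.
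\]
The right side is a polynomial in $\lambda$ of degree at most $l$ with $l+1$ zeros, so its coefficients vanish. Hence each part of $a$ that is homogeneous in $\xi$ is annihilated by $J$ at orthonormal pairs, and so at all independent pairs, by homogeneity and translation along the line. Lemma \ref{l:xray} gives $a=0$, a contradiction.
\end{proof}

\end{document}
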